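\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cE{{\mathcal E}}

\title[Boltzmann and McKean--Vlasov type flows without sewing]
{A short construction of Boltzmann and McKean--Vlasov type flows
(without the sewing lemma)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alfonsi and Bally proved, by means of a sewing lemma, that the Euler schemes
of a jump equation of mixed Boltzmann and McKean--Vlasov type converge in
Wasserstein distance to a unique flow. We give a short, self-contained proof of
their theorem, under the same assumptions and with all its conclusions. Adding
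one point to the time grid moves the scheme by at most a constant times the
decrease of the sum of the squared time steps. These decreases telescope, which
gives the convergence, the local error and the global error in one estimate.
The only probabilistic input is a coupling through a single time-homogeneous
Poisson measure.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with jump equations in which both the coefficients and the
intensity of the jumps depend on the law of the solution. Let $\cP_1$ be the set
of probability measures $\rho$ on $\R^d$ with
$m(\rho):=\int|x|\rho(dx)<\infty$, equipped with the Wasserstein distance
\[
W_1(\rho,\xi)=\inf\{\E|X-Y| : \cL(X)=\rho,\ \cL(Y)=\xi\},
\]
where $\cL$ stands for the law. The data are a $\sigma$-finite measure space
$(E,\mu)$, a drift $b(x,\rho)\in\R^d$, a jump amplitude $c(v,z,x,\rho)\in\R^d$
and a jump rate $\gamma(v,z,x,\rho)\ge0$. They are measurable functions of
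$v,x\in\R^d$, $z\in E$ and $\rho\in\cP_1$. For $u\ge 0$, put
$Q(v,z,u,x,\rho)=c(v,z,x,\rho)1_{\{u\le\gamma(v,z,x,\rho)\}}$. In weak form,
the equation for a curve $(f_t)_{t\ge0}$ in $\cP_1$ reads
\begin{equation}\label{weak}
\int\varphi\,df_t=\int\varphi\,df_0
+\int_0^t\!\!\int A_{x,f_r}\varphi(x)\,f_r(dx)\,dr,
\qquad\varphi\in C^1_b(\R^d),
\end{equation}
where
\begin{align*}
A_{x,\rho}\varphi(y)={}&\langle b(x,\rho),\nabla\varphi(y)\rangle\\
&+\int\big[\varphi(y+Q(v,z,u,x,\rho))-\varphi(y)\big]\rho(dv)\mu(dz)du.
\end{align*}
It covers McKean--Vlasov equations with jumps, as well as Boltzmann and Enskog
equations with truncated coefficients, see \cite{AB}.

The probabilistic study of such equations goes back to Tanaka \cite{T}. Alfonsi
and Bally \cite{AB} proposed to define the solution through the Euler scheme.
Let $N_\rho$ be a Poisson measure on $\R^d\times E\times\R_+\times\R_+$ with
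intensity $\rho(dv)\mu(dz)du\,dr$. The increment with coefficients frozen at
$(x,\rho)$ is
\begin{equation}\label{Z}
Z_h(x,\rho)=h\,b(x,\rho)
+\int_0^h\!\!\int Q(v,z,u,x,\rho)\,N_\rho(dv,dz,du,dr).
\end{equation}
Taking $X$ of law $\rho$ and independent of $N_\rho$, one defines the Euler step
by
\begin{equation}\label{Theta}
\Theta_h\rho=\cL\big(X+Z_h(X,\rho)\big),\qquad \Theta_{s,t}=\Theta_{t-s}.
\end{equation}
Compositions of maps are written as products. For maps of $\cP_1$ into itself,
let
\[
d_*(U,U')=\sup_{\rho\in\cP_1}\frac{W_1(U\rho,U'\rho)}{1+m(\rho)},
\]
and let $\cE_0$ be the set of maps $U$ with
$\sup_\rho m(U\rho)/(1+m(\rho))<\infty$.

\begin{definition}
A flow on $[0,T]$ is a family $(\theta_{s,t})_{0\le s<t\le T}$ in $\cE_0$ such
that $\theta_{r,t}\theta_{s,r}=\theta_{s,t}$ whenever $s<r<t$. It is stationary
if $\theta_{s,t}$ depends only on $t-s$.
\end{definition}

The main theorem of \cite{AB} (Theorem 3.5 there; we use the numbering of the
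arXiv version of May 2021) states that exactly one flow satisfies
$d_*(\theta_{s,t},\Theta_{s,t})=O((t-s)^2)$. It also states that this flow is
stationary, is Lipschitz in time and in the initial law, and is approximated at
order one by the Euler schemes.

This notion of solution comes from the work of Davie \cite{D} and Bailleul
\cite{B} on rough equations, and the proof in \cite{AB} uses a version of the
sewing lemma of Feyel and de La Pradelle \cite{FP} and Gubinelli \cite{G}. It
makes two passes. The first deletes well-chosen grid points and sums a series,
in order to compare a scheme with a single step. The second applies this
comparison on each interval of a grid. The recent metric sewing lemma of Curry
and Manchon \cite{CM} has the same plan. Another route is to pass to the limit
along dyadic grids. It is taken in $W_2$ by Kolokoltsov \cite{K}, who also
states a $W_1$ analogue and omits its proof, and in $W_p$, $p\ge2$, by Alfonsi,
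Bally and Caramellino \cite{ABC}, who then extend the result to all times and
all grids. Euler polygonals in general metric spaces are studied by Colombo and
Guerra \cite{CG}.

Our proof starts from the fact that the distance between $\Theta_{h+k}$ and
$\Theta_k\Theta_h$ is of order $hk$. This bound appears in the proof of
\cite[Lemma 3.4]{AB}, where it is weakened to $(h+k)^2$. We keep it, because
\[
2hk=(h+k)^2-h^2-k^2
\]
is the amount by which the sum of the squared steps decreases when a step $h+k$
is cut in two. Points can therefore be inserted \emph{in any order}, and the
errors telescope. No point has to be selected, no series is summed, and no grid
plays a special role. The probabilistic part also gets shorter. The proof in
\cite{AB} represents time-dependent optimal couplings by measurably selected
functions on $[0,1]$. We take one coupling as the law of the marks of a Poisson
measure, so that neither a representation lemma nor a measurable selection is
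needed.

Several ingredients are not new. Defect bounds of product form are assumed in
\cite{CG,CM}. Dominating the effect of a refinement by the variation of a
monotone scalar function of the grid is a classical device for linear product
integrals, see MacNerney \cite{M} and Gill and Johansen \cite{GJ}. The
reparametrization of the jumps in the coupling is due to Tanaka \cite{T} and is
used in \cite[Lemma 3.2]{AB}, and frozen L\'evy processes are coupled through
their jump measures in \cite{K}. The telescoping argument for uniqueness is the
usual one. Our contribution is to combine these ideas into a direct proof.

Section~\ref{sec:abs} contains the telescoping argument, in a complete metric
space. Section~\ref{sec:jump} checks its three hypotheses and deduces the
theorem of Alfonsi and Bally (Theorem~\ref{thm:flow}). As a complement, we show
in a few lines that the flow solves \eqref{weak}. We do not revisit their
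general sewing lemma, their stochastic representation or their particle
approximation.

\section{Abstract refinement lemma}\label{sec:abs}

Let $(V,W)$ be a complete metric space, let $L>0$, and let $g:V\to\R_+$ be
$L$-Lipschitz. We consider maps $\Theta_h:V\to V$, $h\ge0$, such that for all
$\rho,\xi\in V$ and $h,k\ge0$,
\begin{align}
W(\Theta_h\rho,\rho)&\le h\,g(\rho),
\tag{$\mathbf H_0$}\label{H0}\\
W(\Theta_h\rho,\Theta_h\xi)&\le(1+Lh)\,W(\rho,\xi),
\tag{$\mathbf H_1$}\label{H1}\\
W(\Theta_{h+k}\rho,\Theta_k\Theta_h\rho)&\le L\,hk\,g(\rho).
\tag{$\mathbf H_2$}\label{H2}
\end{align}
For a partition $P$ of an interval of length $t$, with successive steps
$h_1,\dots,h_n$, we write
\[
\Theta^P=\Theta_{h_n}\cdots\Theta_{h_1},\qquad |P|=\max_i h_i,\qquad
\sigma(P)=\sum_i h_i^2\le t|P|.
\]

\begin{lemma}\label{lem:ref}
Under \eqref{H0}, \eqref{H1} and \eqref{H2}, there are maps $\theta_t:V\to V$,
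$t\ge0$, with $\theta_0=\mathrm{Id}$ and $\theta_{t+h}=\theta_t\theta_h$, such
that for every partition $P$ of an interval of length $t$,
\begin{equation}\label{err}
W(\Theta^P\rho,\theta_t\rho)\le\tfrac12Le^{Lt}g(\rho)\,\sigma(P).
\end{equation}
They satisfy
\begin{equation}\label{reg}
W(\theta_t\rho,\theta_t\xi)\le e^{Lt}W(\rho,\xi),\qquad
W(\theta_{t+h}\rho,\theta_t\rho)\le he^{L(t+h)}g(\rho).
\end{equation}
Finally, let $(f_r)_{s\le r\le s+t}$ be a curve in $V$ such that
$W(f_{r+h},\Theta_hf_r)\le h\,\varepsilon(h)$ for $s\le r<r+h\le s+t$, where
$\varepsilon(h)\to0$ as $h\to0$. Then $f_{s+t}=\theta_tf_s$.
\end{lemma}

\begin{proof}
As $g$ is $L$-Lipschitz, \eqref{H0} gives $g(\Theta_h\rho)\le(1+Lh)g(\rho)$.
Iterating this inequality, \eqref{H1} and \eqref{H0}, we get
\begin{equation}\label{iter}
\begin{gathered}
g(\Theta^P\rho)\le e^{Lt}g(\rho),\qquad
W(\Theta^P\rho,\Theta^P\xi)\le e^{Lt}W(\rho,\xi),\\
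W(\Theta^P\rho,\rho)\le te^{Lt}g(\rho).
\end{gathered}
\end{equation}

\textbf{Step 1 (inserting points).} Fix $t>0$ and $\rho$, and put
$B=\frac12Le^{Lt}g(\rho)$. Let $P'$ be obtained from $P$ by cutting one step
$h+k$ into $h$ and $k$. Then
\[
\Theta^P=S\,\Theta_{h+k}\,R,\qquad \Theta^{P'}=S\,\Theta_k\Theta_h\,R,
\]
where $R$ and $S$ are schemes (possibly the identity) over intervals of lengths
$t_1$ and $t_2$, with $t_1+t_2\le t$. By \eqref{iter} and \eqref{H2},
\begin{equation}\label{key}
W(\Theta^P\rho,\Theta^{P'}\rho)\le e^{Lt_2}\,Lhk\,e^{Lt_1}g(\rho)
\le 2Bhk=B\big(\sigma(P)-\sigma(P')\big).
\end{equation}
The right-hand side telescopes under successive insertions. Hence
\[
W(\Theta^P\rho,\Theta^{P'}\rho)\le B\big(\sigma(P)-\sigma(P')\big)\le B\sigma(P)
\quad\text{for every }P'\supset P.
\]

\textbf{Step 2 (the limit).} Comparing any two partitions $P,P'$ of the same
interval with $P\cup P'$, we obtain
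\[
W(\Theta^P\rho,\Theta^{P'}\rho)\le B\big(\sigma(P)+\sigma(P')\big).
\]
By completeness, $\Theta^P\rho$ has a limit $\theta_t\rho$ as $|P|\to0$. It
depends on the interval only through its length, because $\Theta^P$ depends
only on the steps. Letting $|P'|\to0$ in the last display gives \eqref{err}. We
set $\theta_0=\mathrm{Id}$.

\textbf{Step 3 (semigroup and regularity).} For partitions $P_1$ of $[0,h]$ and
$P_2$ of $[h,h+t]$, we have $\Theta^{P_1\cup P_2}=\Theta^{P_2}\Theta^{P_1}$, so
\[
W(\Theta^{P_1\cup P_2}\rho,\theta_t\theta_h\rho)
\le e^{Lt}W(\Theta^{P_1}\rho,\theta_h\rho)
+W(\Theta^{P_2}\theta_h\rho,\theta_t\theta_h\rho).
\]
Letting the meshes tend to $0$ gives $\theta_{t+h}=\theta_t\theta_h$. The bounds
\eqref{iter} pass to the limit. This yields the first inequality of \eqref{reg},
and then
$W(\theta_t\theta_h\rho,\theta_t\rho)\le e^{Lt}W(\theta_h\rho,\rho)
\le he^{L(t+h)}g(\rho)$.

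\textbf{Step 4 (uniqueness).} Let $h=t/n$ and
$e_i=W(f_{s+ih},(\Theta_h)^if_s)$. Then $e_0=0$, and
$e_{i+1}\le h\varepsilon(h)+(1+Lh)e_i$ by \eqref{H1}. So
$e_n\le te^{Lt}\varepsilon(t/n)\to0$, while $(\Theta_{t/n})^nf_s\to\theta_tf_s$.
\end{proof}

\section{Jump type equations}\label{sec:jump}

\subsection{Framework and assumptions}

We use two textbook results. First, $(\cP_1,W_1)$ is complete and optimal
couplings exist \cite[Theorems 6.18 and 4.1]{V}. Second, if $N$ is a Poisson
measure with $\sigma$-finite intensity $\nu$ and $F\in L^1(\nu;\R^d)$, then
Campbell's formulas \cite[Section 3.2]{Ki} hold: for $\lambda\in\R^d$,
\begin{equation}\label{camp}
\E\int|F|\,dN=\int|F|\,d\nu,\qquad
\E\,e^{i\langle\lambda,\int F\,dN\rangle}
=\exp\int\big(e^{i\langle\lambda,F\rangle}-1\big)d\nu.
\end{equation}

Assumption $(\mathbf A)$ of \cite{AB} consists of the following three
conditions, for some constants $L_b>0$, $L_\mu\ge0$ and all values of the
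arguments.
\begin{itemize}
\item[$(\mathbf A_1)$]
$|b(x,\rho)-b(x',\rho')|\le L_b\big(|x-x'|+W_1(\rho,\rho')\big)$.

\item[$(\mathbf A_2)$] There is an $\R^d$-valued function
$Q_{v,x}(v',z,u,x',\rho')$, measurable in all its variables jointly, such that
\[
\int\varphi\big(Q_{v,x}(v',z,u,x',\rho')\big)\mu(dz)du
=\int\varphi\big(Q(v',z,u,x',\rho')\big)\mu(dz)du
\]
for every bounded continuous $\varphi\ge0$.

\item[$(\mathbf A_3)$] The number
$q_0=\int|Q(0,z,u,0,\delta_0)|\mu(dz)du$ is finite, and
\begin{multline*}
\int\big|Q(v,z,u,x,\rho)-Q_{v,x}(v',z,u,x',\rho')\big|\mu(dz)du\\
\le L_\mu\big(|v-v'|+|x-x'|+W_1(\rho,\rho')\big).
\end{multline*}
\end{itemize}
In $(\mathbf A_2)$ we have kept only nonnegative test functions, for which the
integrals always make sense. We set
\begin{equation}\label{const}
L=2L_b+3L_\mu,\qquad a=|b(0,\delta_0)|+q_0,\qquad g(\rho)=a+L\,m(\rho).
\end{equation}
Since $m(\rho)=W_1(\rho,\delta_0)$, the function $g$ is $L$-Lipschitz.

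Apply $(\mathbf A_2)$ with $\varphi=|\cdot|\wedge n$, let $n\to\infty$, and then
use $(\mathbf A_3)$. This gives
\begin{align*}
\int|Q(v,z,u,x,\rho)|\mu(dz)du&=\int|Q_{0,0}(v,z,u,x,\rho)|\mu(dz)du\\
&\le q_0+L_\mu\big(|v|+|x|+m(\rho)\big).
\end{align*}
Together with $(\mathbf A_1)$, it shows that
$G(x,\rho):=|b(x,\rho)|+\int|Q(v,z,u,x,\rho)|\rho(dv)\mu(dz)du$ is finite and
that $\int G(x,\rho)\rho(dx)\le g(\rho)$. So \eqref{Z} is well defined, and for
$X$ as in \eqref{Theta},
\begin{equation}\label{speed}
\E|Z_h(X,\rho)|\le h\,g(\rho).
\end{equation}
In particular, $\Theta_h$ maps $\cP_1$ into itself.

\subsection{Preliminary results}

In the next estimate, the point $Y$ from which a step starts may differ from the
point $X$ at which the coefficients are frozen. This lets it give both
\eqref{H1} and \eqref{H2}.

\begin{lemma}\label{lem:coup}
Assume $(\mathbf A)$. Let $\rho,\rho'\in\cP_1$, and let $(X,Y,X',Y')$ be an
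integrable random vector, independent of $N_\rho$ and of $N_{\rho'}$. Then
\begin{multline*}
W_1\big(\cL(Y+Z_h(X,\rho)),\,\cL(Y'+Z_h(X',\rho'))\big)\\
\le\E|Y-Y'|+h(L_b+L_\mu)\,\E|X-X'|+h(L_b+2L_\mu)\,W_1(\rho,\rho').
\end{multline*}
\end{lemma}

\begin{proof}
Let $\pi$ be an optimal coupling of $\rho$ and $\rho'$. Take a Poisson measure
$N$ with intensity $h\,\pi(dv,dv')\mu(dz)du$, independent of $(X,Y,X',Y')$, and
put
\begin{align*}
J&=h\,b(X,\rho)+\int Q(v,z,u,X,\rho)\,dN,\\
J'&=h\,b(X',\rho')+\int Q_{v,X}(v',z,u,X',\rho')\,dN.
\end{align*}
Conditionally on $(X,Y,X',Y')$, the variables $J$ and $J'$ have the laws of
$Z_h(X,\rho)$ and $Z_h(X',\rho')$. Indeed, compute their characteristic
functions by \eqref{camp}. For $J$, use that the first marginal of $\pi$ is
$\rho$. For $J'$, first replace $Q_{v,X}$ by $Q$ for each fixed $(v,v')$, and
then use that the second marginal is $\rho'$. The replacement is allowed by
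$(\mathbf A_2)$, because $y\mapsto e^{i\langle\lambda,y\rangle}-1$ is a linear
combination of four bounded continuous functions with values in
$[0,|\lambda||y|]$.

The distance to be estimated is thus at most $\E|Y-Y'|+\E|J-J'|$. By
$(\mathbf A_1)$, \eqref{camp}, $(\mathbf A_3)$ and
$\int|v-v'|\,d\pi=W_1(\rho,\rho')$,
\begin{align*}
\E|J-J'|\le{}& hL_b\big(\E|X-X'|+W_1(\rho,\rho')\big)\\
&+hL_\mu\big(\E|X-X'|+2W_1(\rho,\rho')\big).\qedhere
\end{align*}
\end{proof}

\subsection{Flows of measures}

\begin{lemma}\label{lem:H}
Under $(\mathbf A)$, the maps \eqref{Theta} satisfy \eqref{H0}, \eqref{H1} and
\eqref{H2} on $(\cP_1,W_1)$, with $L$ and $g$ given by \eqref{const}.
\end{lemma}

\begin{proof}
Property \eqref{H0} follows from \eqref{speed}. Property \eqref{H1} is
Lemma~\ref{lem:coup} with $(X,X')$ an optimal coupling of $\rho$ and
$\rho'=\xi$, and with $Y=X$, $Y'=X'$.

For \eqref{H2}, take $X$ as in \eqref{Theta}, and let $Y=X+Z_h(X,\rho)$ and
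$\rho'=\cL(Y)=\Theta_h\rho$. The part of $N_\rho$ after time $h$, shifted by
$h$, is a copy of $N_\rho$ independent of $(X,Y)$. So, with $Z_k$ driven by
Poisson measures independent of $(X,Y)$,
\[
\Theta_{h+k}\rho=\cL\big(Y+Z_k(X,\rho)\big),\qquad
\Theta_k\Theta_h\rho=\cL\big(Y+Z_k(Y,\rho')\big).
\]
Apply Lemma~\ref{lem:coup} with $X'=Y'=Y$. Since $W_1(\rho,\rho')\le\E|X-Y|$,
the distance between these two laws is at most $Lk\,\E|X-Y|$, which is at most
$Lhk\,g(\rho)$ by \eqref{speed}.
\end{proof}

\begin{theorem}[Alfonsi and Bally]\label{thm:flow}
Assume $(\mathbf A)$ and let $T>0$. Put $K=\max(a,L)$ and
$C=\frac12LKe^{LT}$. There is a stationary flow $(\theta_{s,t})$ on $[0,T]$ such
that, for $0\le s<t\le t'\le T$, every partition $P$ of $[s,t]$ and all
$\rho,\xi\in\cP_1$,
\begin{align}
d_*(\theta_{s,t},\Theta_{s,t})&\le C(t-s)^2,\label{T1}\\
d_*(\theta_{s,t},\Theta^P)&\le C\sigma(P)\le C(t-s)|P|,\label{T2}\\
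d_*(\theta_{s,t},\theta_{s,t'})&\le Ke^{LT}(t'-t),\label{T3}\\
W_1(\theta_{s,t}\rho,\theta_{s,t}\xi)
&\le e^{(2L_b+3L_\mu)(t-s)}W_1(\rho,\xi).\label{T4}
\end{align}
It is the only flow that satisfies \eqref{T1} with some constant in place of
$C$. More generally, it is the only flow such that
\begin{equation}\label{T5}
d_*(\theta_{s,t},\Theta_{s,t})\le(t-s)\,\varepsilon(t-s)
\end{equation}
for some bounded function $\varepsilon:(0,T]\to\R_+$ tending to $0$ at $0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:H}, Lemma~\ref{lem:ref} applies. Put
$\theta_{s,t}=\theta_{t-s}$, and note that $g\le K(1+m)$. Then \eqref{T2}
follows from \eqref{err}, and \eqref{T1} is the case $P=\{s,t\}$. The bounds
\eqref{T3} and \eqref{T4} follow from \eqref{reg}, which also gives
$m(\theta_h\rho)\le m(\rho)+he^{Lh}g(\rho)$. Hence $\theta_h\in\cE_0$, and the
semigroup property makes $(\theta_{s,t})$ a stationary flow.

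Let $\tilde\theta$ be a flow satisfying \eqref{T5}. Fix $s$ and $\rho$, and put
$f_s=\rho$ and $f_r=\tilde\theta_{s,r}\rho$ for $s<r\le T$. By \eqref{T5} and
\eqref{H0},
\[
m(f_r)\le m(\rho)+T(K+\sup\varepsilon)(1+m(\rho))=:M.
\]
Since $f_{r+h}=\tilde\theta_{r,r+h}f_r$, a second use of \eqref{T5} gives
$W_1(f_{r+h},\Theta_hf_r)\le(1+M)h\,\varepsilon(h)$. The last assertion of
Lemma~\ref{lem:ref} shows that $\tilde\theta_{s,t}\rho=\theta_{t-s}\rho$.
\end{proof}

\begin{remark}
Nothing is lost in the constants. In \cite{AB}, \eqref{T1} and \eqref{T2} are
stated with $C_1=4\zeta(2)C_{lip}C_{sew}$ and $C_2=C_{lip}C_1$, where
$C_{lip}\ge1$ and $C_{sew}=(L_b+2L_\mu)\overline C$. The moment estimate used
there produces
\[
\overline C=\max\big\{\alpha(1+\kappa Te^{\beta T}),\ \kappa e^{\beta T}\big\},
\]
where $\alpha=|b(0,\delta_0)|+C_\mu\ge a$, $\beta=2L_b+3C_\mu\ge L$,
$\kappa=L_b+2C_\mu\ge L/2$ and $C_\mu=\max(L_\mu,q_0)$. As $1+xe^x\ge e^x$, we
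have $\overline C\ge\frac12Ke^{LT}$. Hence $C\le2C_{sew}\le C_1\le C_2$.

Moreover, the factor $\frac12$ in $C$ cannot be lowered. For $c=0$ and
$b(x,\rho)=L_b(x+\int y\,\rho(dy))$, we have $K=L=2L_b$,
$\Theta_h\delta_x=\delta_{(1+Lh)x}$ and $\theta_h\delta_x=\delta_{e^{Lh}x}$. So
$d_*(\theta_{0,T},\Theta_{0,T})\ge e^{LT}-1-LT$, which is equivalent to $CT^2$
as $T\to0$.
\end{remark}

\subsection{The weak equation}

The following result, which is \cite[Theorem 3.7]{AB}, links the flow to the
equation we started from. It is not used above.

\begin{proposition}
Under $(\mathbf A)$, the curve $f_t=\theta_t\rho$ solves \eqref{weak} for every
$\rho\in\cP_1$.
\end{proposition}

\begin{proof}
Let $\varphi\in C^1_b(\R^d)$, let $\xi\in\cP_1$, and let $X$ have law $\xi$ and
be independent of $N_\xi$. It\^o's formula for the finite variation process
\eqref{Z} gives
\[
\int\varphi\,d(\Theta_h\xi)-\int\varphi\,d\xi
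=\int_0^h\E\big[A_{X,\xi}\varphi\big(X+Z_r(X,\xi)\big)\big]dr.
\]
The function $y\mapsto A_{x,\xi}\varphi(y)$ is continuous by dominated
convergence and is bounded by $\|\nabla\varphi\|_\infty G(x,\xi)$. Also,
$\E G(X,\xi)<\infty$, and $Z_r(X,\xi)\to0$ almost surely as $r\to0$. So
$h\mapsto\int\varphi\,d(\Theta_h\xi)$ has right derivative
$\int A_{x,\xi}\varphi(x)\xi(dx)$ at $0$. By \eqref{T1}, the same holds with
$\theta_h$ in place of $\Theta_h$. Taking $\xi=f_t$, we find that
$t\mapsto\int\varphi\,df_t$ has right derivative
$\int A_{x,f_t}\varphi(x)f_t(dx)$ at every $t$. This function is locally
Lipschitz by \eqref{reg}, so it is the integral of its right derivative.
\end{proof}

\end{document}
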